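\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def \le {\leqslant}
\def \ge {\geqslant}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}{Theorem}
\newtheorem*{theorA}{Theorem A}
\newtheorem*{theorB}{Theorem B}

\begin{document}

\begin{center}
\textsc{\Large A short proof of Gayfulin's theorems\\
on the derivative of the\\[3pt] Minkowski question-mark function}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let the Minkowski function $?(x)$ have zero derivative at an irrational point
$x=[0;a_1,a_2,\ldots]$, and let $\kappa_1=2\log_2\frac{1+\sqrt5}{2}$.
D.~Gayfulin found sharp local and uniform lower bounds, both of order
$\sqrt{t\log t}$, for the difference $a_1+\ldots+a_t-\kappa_1t$. We give a short
self-contained proof of his results. Both bounds come from summing one
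inequality for a single partial quotient. The uniform bound is attained at an
explicit number whose large partial quotients run through arithmetic
progressions.
\end{abstract}

\section{Introduction}
\subsection{The Minkowski function $?(x)$}
Minkowski's question-mark function \cite{Mink} is a continuous increasing
bijection of $[0,1]$ onto itself. Denjoy \cite{Den} and Salem \cite{Salem}
expressed it through the continued fraction $x=[0;a_1,a_2,\ldots]$:
\begin{equation}\label{series}
?(x)=\sum_{k\ge1}\frac{(-1)^{k+1}}{2^{a_1+\ldots+a_k-1}}.
\end{equation}
For rational $x$ the sum is finite, and either of the two expansions of $x$ may
be used. Formula (\ref{series}) and monotonicity are the only properties of
$?(x)$ that we need.

\subsection{Notation and parameters}
We write $\log$ for the natural logarithm and, following \cite{Gay}, put
$$
\Phi=\frac{1+\sqrt5}{2},\qquad \kappa_1=2\log_2\Phi=1.3884\ldots,\qquad
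\kappa_4=\sqrt{\frac{\kappa_1-1}{\log2}}=0.7486\ldots.
$$
We also put $c=\kappa_1-1$. Thus $2^{\kappa_1}=\Phi^2=\Phi+1$ and
$c=\kappa_4^2\log 2\in(0,1)$.

If $A$ is a sequence of $t$ positive integers, then $S(A)$ is its sum, $\Pi(A)$
is its product, and $\varphi(A)=S(A)-\kappa_1t$. The function $\varphi$ is
additive under concatenation. For an irrational $x=[0;a_1,a_2,\ldots]$ let
$$
A_t=(a_1,\ldots,a_t),\quad S_x(t)=S(A_t),\quad \varphi_x(t)=\varphi(A_t),\quad
b_t=a_t-1.
$$
(In \cite{Gay} the function $\varphi_x$ is called $\varphi^{(1)}_x$.) Then
\begin{equation}\label{step}
b_t=c+\varphi_x(t)-\varphi_x(t-1).
\end{equation}

We use the following textbook facts \cite{Khin} about the convergents
$p_t/q_t=[0;A_t]$. Their denominators, the continuants of the sequences $A_t$,
satisfy $q_{-1}=0$, $q_0=1$ and $q_t=a_tq_{t-1}+q_{t-2}$. The even convergents
increase to $x$, the odd ones decrease to $x$, and
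\begin{equation}\label{classic}
|p_tq_{t-1}-p_{t-1}q_t|=1,\qquad
\Bigl|x-\frac{p_t}{q_t}\Bigr|>\frac1{q_t(q_t+q_{t+1})}.
\end{equation}

\subsection{Critical values}
Parad\'is, Viader and Bibiloni \cite{PVB} related $?'(x)$ to the averages
$S_x(t)/t$. Dushistova and Moshchevitin \cite{DM} then found the exact
thresholds. The lower one is $\kappa_1$.

\begin{theorA}
If $x\in(0,1)$ is irrational and $\limsup S_x(t)/t<\kappa_1$, then
$?'(x)=+\infty$. For each $\varepsilon>0$ there is an irrational $x$ with
$?'(x)=0$ and $\lim S_x(t)/t\le\kappa_1+\varepsilon$.
\end{theorA}

\subsection{The dual problem}
Theorem A leaves open how slowly $\varphi_x(t)$ can grow when $?'(x)=0$.
Dushistova, Kan and Moshchevitin \cite{DKM} determined the order of growth.

\begin{theorB}
(i) Every irrational $x\in(0,1)$ with $?'(x)=0$ satisfies
$$
\max_{u\le t}\varphi_x(u)\ge(1-o(1))\kappa_4\sqrt{t\log t}.
$$
(ii) Some irrational $x\in(0,1)$ with $?'(x)=0$ satisfies
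$$
\varphi_x(t)\le(2\sqrt2+o(1))\kappa_4\sqrt{t\log t}.
$$
\end{theorB}

Gayfulin and Kan \cite{GK} improved (i) by the factor $2/\sqrt3$, and Gayfulin
\cite{Gay} obtained the optimal constants. Our proofs do not rely on any of
these results.

\section{Main results}
We reprove the two main theorems of \cite{Gay}. The first shows that the constant
$2\sqrt2$ in Theorem B cannot be lowered.

\begin{theor}\label{th1}
Let $x\in(0,1)$ be irrational with $?'(x)=0$, and let $\varepsilon>0$. Then there
are infinitely many $t$ such that
$$
\varphi_x(t)\ge(2\sqrt2-\varepsilon)\kappa_4\sqrt{t\log t}.
$$
\end{theor}

The second gives the exact constant for the running maximum.

\begin{theor}\label{th2}
(i) Let $x\in(0,1)$ be irrational with $?'(x)=0$, and let $\varepsilon>0$. Then
all sufficiently large $t$ satisfy
$$
\max_{u\le t}\varphi_x(u)\ge(\sqrt2-\varepsilon)\kappa_4\sqrt{t\log t}.
$$
(ii) There is an irrational $x\in(0,1)$ with $?'(x)=0$ such that, for each
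$\varepsilon>0$, infinitely many $t$ satisfy
\begin{equation}\label{upper}
\max_{u\le t}\varphi_x(u)\le(\sqrt2+\varepsilon)\kappa_4\sqrt{t\log t}.
\end{equation}
\end{theor}

Statement (ii) is slightly stronger than in \cite{Gay}, where $x$ depends on
$\varepsilon$.

The mechanism behind the lower bounds is that of \cite[Section 4]{Gay}, a paper
whose author credits I.~Kan for the underlying ideas. A large partial quotient
makes $\varphi_x$ jump. It also enlarges all later continuants, and so raises the
level above which $\varphi_x$ has to stay. In \cite{Gay} this is exploited by
eliminating the small partial quotients greater than $1$, cutting the expansion
into blocks of geometrically changing length, and solving two minimax problems
for the largest elements of the blocks. We avoid all three steps by following the
level one index at a time. The outcome is inequality (\ref{key}) below, which
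gives each lower bound after one summation.

Our example for (ii) keeps the shape used in \cite[Section 7]{Gay}: runs of ones
separate large partial quotients, which decrease within each superblock. There
they come from the nonlinear recurrence that solves a minimax problem. Here they
form an arithmetic progression.

\section{Auxiliary lemmas}
\subsection{Increment lemma}
The next lemma is a weak form of the criterion \cite[Lemma 3.3]{Gay}, which rests
on \cite[Lemmas 1 and 2]{DKM}. The weak form is enough for us and has a direct
proof. The chord argument in (i) is standard; compare \cite[Lemma 5.1]{KS}.

\begin{lem}\label{incr}
Let $x\in(0,1)$ be irrational.

(i) If $?'(x)=0$, then $q_t^2/2^{S_x(t)}\to0$.

(ii) If $q_{t+2}^2/2^{S_x(t)}\to0$, then $?'(x)$ exists and equals $0$.
\end{lem}

\begin{proof}
(i) The point $x$ lies between $[0;A_t]$ and $[0;A_t,1]$. These two numbers differ
by $1/(q_t(q_t+q_{t-1}))\le q_t^{-2}$, and by (\ref{series}) their images differ by
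$2^{-S_x(t)}$. So the corresponding chord has slope at least $q_t^2/2^{S_x(t)}$.
This slope is a weighted mean of two difference quotients at $x$, and hence tends
to $0$.

(ii) Every $y\ne x$ close to $x$ lies in the closed interval with endpoints
$p_{t-1}/q_{t-1}$ and $p_{t+1}/q_{t+1}$ for some $t$, and $t\to\infty$ as $y\to x$.
Both endpoints are on the same side of $x$. The series (\ref{series}) alternates
and its terms decrease in modulus, so monotonicity and (\ref{classic}) give
$$
|?(y)-?(x)|\le\Bigl|?\Bigl(\frac{p_{t-1}}{q_{t-1}}\Bigr)-?(x)\Bigr|
\le\frac2{2^{S_x(t)}},\qquad
|y-x|\ge\Bigl|\frac{p_{t+1}}{q_{t+1}}-x\Bigr|>\frac1{2q_{t+2}^2}.
$$
Thus the difference quotient lies between $0$ and $4q_{t+2}^2/2^{S_x(t)}$.
\end{proof}

\subsection{Continuant estimates}
The upper bound below is well known. The lower bound is a variant of
\cite[Lemma 3.4]{Gay}. All its factors are at least $1$, so small partial
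quotients will need no separate treatment.

\begin{lem}\label{cont}
For every irrational $x\in(0,1)$ and every $t\ge1$,
$$
\Phi^{t-1}\prod_{u=1}^t\Bigl(1+\frac{b_u}3\Bigr)\le q_t\le\Phi^t\,\Pi(A_t).
$$
\end{lem}

\begin{proof}
Put $r_u=\Phi q_u+q_{u-1}$. Then $r_0=\Phi$ and $\Phi q_u\le r_u\le\Phi^2q_u$; in
particular, $1/3\le q_u/r_u\le1$. The recurrence for $q_u$ and the identity
$\Phi^2=\Phi+1$ give $r_u=\Phi(r_{u-1}+b_uq_{u-1})$. Hence
$$
\Phi\Bigl(1+\frac{b_u}3\Bigr)\le\frac{r_u}{r_{u-1}}\le\Phi(1+b_u)=\Phi a_u.
$$
Multiply over $1\le u\le t$ and use $\Phi^{-2}r_t\le q_t\le\Phi^{-1}r_t$.
\end{proof}

\section{Key lemma}
For an irrational $x\in(0,1)$ define
$$
\theta_u=\frac{b_u}{b_u+3\sqrt u}\in[0,1),\qquad
L_t=\sum_{u=1}^t\theta_u\log_2u,\qquad
\psi(t)=\varphi_x(t)+4\sqrt t.
$$
The nondecreasing sequence $L_t$ is the level mentioned in Section 2. Since
$\sqrt t=o(\sqrt{t\log t})$, it suffices to prove the two lower bounds with $\psi$
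in place of $\varphi_x$.

\begin{lem}\label{keylem}
If $?'(x)=0$, then there is $t_0$ such that for all $t\ge t_0$ we have
$0<L_t\le\varphi_x(t)$ and
\begin{equation}\label{key}
b_t\log_2t\le(L_t-L_{t-1})\bigl(\psi(t)-L_t\bigr).
\end{equation}
\end{lem}

\begin{proof}
Bernoulli's inequality $z^\theta\le1+\theta(z-1)$, valid for $z>0$ and
$0\le\theta\le1$, gives
$$
(\sqrt u)^{\theta_u}\le1+\theta_u\sqrt u\le1+\frac{b_u}3.
$$
Multiplying over $u\le t$ and applying Lemma \ref{cont}, we get
$2^{L_t/2}\le\Phi^{1-t}q_t$. As $\Phi^{2t}=2^{\kappa_1t}$, Lemma \ref{incr}(i) yields
$$
2^{L_t-\varphi_x(t)}\le\frac{\Phi^2q_t^2}{2^{S_x(t)}}\to0.
$$
So $\varphi_x(t)\ge L_t+1\ge1$ for all large $t$. By (\ref{step}) this forces $b_u>0$
for infinitely many $u$, and therefore $L_t>0$ for large $t$.

For large $t$ we have $\varphi_x(t-1)\ge L_{t-1}+c$ and
$L_t-L_{t-1}\le\log_2t\le\sqrt t$. Hence (\ref{step}) gives
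$$
b_t+3\sqrt t\le\varphi_x(t)-L_{t-1}+3\sqrt t\le\psi(t)-L_t.
$$
It remains to note that $b_t\log_2t=(L_t-L_{t-1})(b_t+3\sqrt t)$ by the definition
of $L_t$.
\end{proof}

\section{Proof of Theorem \ref{th1} and the first statement of Theorem \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $\psi(u)\le C\sqrt{u\log u}$ for all $u\ge s$, where $C>0$ and
$s\ge t_0$ are fixed. We have to show that $C\ge2\sqrt2\,\kappa_4$.

For $u>s$ we have $L_u(\psi(u)-L_u)\le\psi(u)^2/4\le\frac14C^2u\log u$. So, dividing
(\ref{key}) by $u\log_2u$, we get
$$
\frac{b_u}u\le\frac{C^2\log2}4\cdot\frac{L_u-L_{u-1}}{L_u}
\le\frac{C^2\log2}4\,(\log L_u-\log L_{u-1}).
$$
The right-hand side telescopes, and $L_t\le C\sqrt{t\log t}$. Therefore, as
$t\to\infty$,
$$
\sum_{u=s+1}^t\frac{b_u}u\le\Bigl(\frac{C^2\log2}8+o(1)\Bigr)\log t.
$$
On the other hand, $\varphi_x(u)>0$ for $u\ge s$, so (\ref{step}) and summation by
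parts give
$$
\sum_{u=s+1}^t\frac{b_u}u
=\sum_{u=s+1}^t\Bigl(\frac cu+\frac{\varphi_x(u)}{u(u+1)}\Bigr)
+\frac{\varphi_x(t)}{t+1}-\frac{\varphi_x(s)}{s+1}\ge c\log t-O(1).
$$
Thus $C^2\ge8c/\log2=8\kappa_4^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $t$ be so large that $s=\lfloor t/\log t\rfloor\ge t_0$, and put
$M=\max_{u\le t}\psi(u)$. By (\ref{key}), for $s<u\le t$,
$$
b_u\log_2s\le(L_u-L_{u-1})(M-L_u)\le\int_{L_{u-1}}^{L_u}(M-z)\,dz.
$$
We sum over these $u$. Since $0\le L_s\le L_t\le M$, the integrals add up to at most
$M^2/2$. By (\ref{step}), the numbers $b_u$ add up to
$$
c(t-s)+\varphi_x(t)-\varphi_x(s)\ge c(t-s)-M.
$$
Hence
$$
2c(t-s)\log_2s\le M^2+2M\log_2s\le(M+\log_2s)^2.
$$
The left-hand side is $(2+o(1))\kappa_4^2\,t\log t$, so
$M\ge(\sqrt2-o(1))\kappa_4\sqrt{t\log t}$.
\end{proof}

The integral above is related to an observation of I.~Mitrofanov, reported in
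\cite[Section 5]{Gay}, that the extremal recurrence of that paper discretizes the
equation $y'=1/y$.

\section{Proof of the second statement of Theorem \ref{th2}}
\subsection{Definition of the superblocks}
For $k\ge4$ define the integers
$$
\ell_k=2^k,\qquad H_k=2^{\ell_k/2-2},\qquad
n_k=\frac{H_k}{\ell_k}=2^{2^{k-1}-k-2}\ge4.
$$
Note that $H_{k+1}=4H_k^2=2^{\ell_k-2}$. For $1\le j\le n_k$ define the \emph{block}
$$
B^{(k)}_j=(j\ell_k,1,\ldots,1),
$$
taking the least number of ones (possibly none) for which
$\varphi(B^{(k)}_j)\le\ell_k$. The first element contributes
$j\ell_k-\kappa_1>\ell_k-2$ to $\varphi$, and each subsequent element lowers $\varphi$
by $c<1$. So the block is well defined, and every nonempty initial segment $B$ of
it, including the whole block, satisfies
\begin{equation}\label{block}
\ell_k-2<\varphi(B)<j\ell_k,\qquad
\frac{\Pi(B)^2}{2^{\varphi(B)}}\le\frac{H_k^2}{2^{\ell_k-2}}=\frac14.
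\end{equation}
We join the blocks into \emph{superblocks}, in decreasing order of $j$, and define
$x$:
$$
\mathfrak B^{(k)}=\bigl(B^{(k)}_{n_k},\ldots,B^{(k)}_2,B^{(k)}_1\bigr),\qquad
x=[0;\mathfrak B^{(4)},\mathfrak B^{(5)},\mathfrak B^{(6)},\ldots].
$$

\subsection{The derivative at $x$ vanishes}
Let the position $t$ lie in $\mathfrak B^{(k)}$, where $k\ge5$. Then $A_t$ is a
concatenation of more than $n_{k-1}$ nonempty initial segments of blocks. By
(\ref{block}), $\Pi(A_t)^2/2^{\varphi_x(t)}\le4^{-n_{k-1}}$. The positions $t+1$ and
$t+2$ lie in $\mathfrak B^{(k)}$ or $\mathfrak B^{(k+1)}$, so
$a_{t+1},a_{t+2}\le H_{k+1}<2^{\ell_k}$. Now Lemma \ref{cont} gives
$$
\frac{q_{t+2}^2}{2^{S_x(t)}}
\le\Phi^4(a_{t+1}a_{t+2})^2\,\frac{\Pi(A_t)^2}{2^{\varphi_x(t)}}
\le\Phi^4\,4^{\,2\ell_k-n_{k-1}}.
$$
The exponent $2\ell_k-n_{k-1}=2^{k+1}-2^{2^{k-2}-k-1}$ tends to $-\infty$. Hence
$?'(x)=0$ by Lemma \ref{incr}(ii).

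\subsection{Verification of inequality (\ref{upper})}
An initial segment of $\mathfrak B^{(k)}$ that ends in $B^{(k)}_j$ consists of $n_k-j$
whole blocks and an initial segment of $B^{(k)}_j$. By the definition of the blocks
and (\ref{block}), the value of $\varphi$ on it is positive and at most
$(n_k-j)\ell_k+j\ell_k=H_k$.

Let $T_k$ be the length of $\mathfrak B^{(k)}$. The first $T_k$ partial quotients of
$x$ lie in $\mathfrak B^{(4)},\ldots,\mathfrak B^{(k)}$, so
\begin{equation}\label{max}
\max_{u\le T_k}\varphi_x(u)\le H_4+\ldots+H_k=(1+o(1))H_k.
\end{equation}
Each element $a$ of $\mathfrak B^{(k)}$ contributes $(a-1)-c$ to
$\varphi(\mathfrak B^{(k)})\in(0,H_k]$. Therefore
$$
cT_k=\sum_{j=1}^{n_k}(j\ell_k-1)-\varphi(\mathfrak B^{(k)})
=\frac{H_k^2}{2\ell_k}+O(H_k).
$$
It follows that $T_k\sim H_k^2/(2c\ell_k)$ and $\log T_k\sim\ell_k\log2$ as
$k\to\infty$. Thus
$$
T_k\log T_k\sim\frac{H_k^2\log2}{2c}=\frac{H_k^2}{2\kappa_4^2},
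\qquad\text{that is,}\qquad H_k\sim\sqrt2\,\kappa_4\sqrt{T_k\log T_k}.
$$
By (\ref{max}), for each $\varepsilon>0$ inequality (\ref{upper}) holds at $t=T_k$
for all large $k$. This completes the proof of Theorem \ref{th2}. \qed

\end{document}
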